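\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm d}
\newcommand{\pr}{\mathtt{p}}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Entropy-transport with repulsive cost: expansion and selection]{Multi-marginal entropy-transport with repulsive cost: first-order expansion and failure of selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
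We compute the first-order $\Gamma$-expansion of the multi-marginal entropy-transport functional under a quadratic growth condition on the duality gap. The marginals need only have finite entropy and a logarithmic moment, and neither the Kantorovich potentials nor the contact set need be smooth. For Coulomb and Riesz costs the growth condition always holds if there are two marginals or if the space is a line. In these cases we find the minimal value explicitly up to $o(\eps)$. For three Coulomb particles in $\R^3$, by contrast, we construct a compactly supported density of finite entropy whose entropic minimizers do not converge.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the behaviour, as $\eps\to0$, of the problem
\begin{equation}\label{eq:intro}
I_\eps=\inf_{\gamma\in\Pi_N^{\mathrm{sym}}(\rho)}C_\eps[\gamma],\qquad C_\eps[\gamma]=\int_{\R^{Nd}}c\,\d\gamma+\eps E[\gamma].
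\end{equation}
Here $\rho$ is a probability density on $\R^d$, $\Pi_N^{\mathrm{sym}}(\rho)$ is the set of symmetric couplings of $N$ copies of $\rho$, and $E$ is the entropy relative to the Lebesgue measure. Our main examples are the Riesz costs
\begin{equation}\label{eq:riesz}
c(x_1,\dots,x_N)=\sum_{1\le i<j\le N}|x_i-x_j|^{-s},\qquad s>0,
\end{equation}
where $s=1$ is the Coulomb cost of Density Functional Theory.

Gerolin, Kausamo and Rajala \cite{GKR} proved, for repulsive costs on Polish spaces, that $C_\eps$ $\Gamma$-converges to $C_0$. Their theorem gives no rate, and it does not decide whether the minimizers $\gamma_\eps$ converge. On numerical grounds they suggest convergence to an optimal plan of least entropy. Optimal plans are typically singular, so this entropy has to be renormalized. We prove three results on these questions in Euclidean space.\medskip

\noindent\textit{The first-order $\Gamma$-limit} (Theorem \ref{thm:main}). Let $u$ be a Kantorovich potential and let $V=c-\sum_iu(x_i)\ge0$ be the duality gap. Suppose that $V$ grows quadratically along $k$ directions, in the sense of Condition (Q$_k$) below. Then
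\[
\frac{C_\eps-I_0}{\eps}-\frac k2\log\frac1{2\pi\eps}\ \xrightarrow{\ \Gamma\ }\ \KL(\,\cdot\,|\mu),
\]
where $\mu$ is the Hausdorff measure $\HH^{Nd-k}$ on $\{V=0\}$, weighted by means of the Alexandrov Hessian of $V$. If the limit is not identically $+\infty$, then $\gamma_\eps$ converges to its unique minimizer. The density may be unbounded and discontinuous, and its support may be unbounded.\medskip

\noindent\textit{Unconditional cases} (Corollary \ref{cor:two} and Theorem \ref{thm:riesz}). For Riesz costs with $N=2$ or $d=1$, the growth condition and the finiteness of the limit are automatic, and the expansion of $I_\eps$ is explicit. For two electrons in $\R^3$ it reads
\[
I_\eps=I_0+\frac32\eps\log\frac1{2\pi\eps}+\eps\Big(\int\rho\log\rho+\frac12\int\log\frac{2}{|x_1-x_2|^{9}}\,\d\gamma_0\Big)+o(\eps),
\]
with $\gamma_0$ the optimal plan. Both conditions are also automatic for every non-degenerate $C^2$ cost with two compactly supported marginals of finite entropy.\medskip

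\noindent\textit{Failure of selection} (Theorem \ref{thm:counter}). For the Coulomb cost with $N=3$ and $d=3$, there is a compactly supported $\rho$ with $\rho\log\rho\in L^1$ for which $\gamma_\eps$ has no limit. This density satisfies all the hypotheses of \cite{GKR}. Hence the convergence suggested there is false in general, and no rescaling of $C_\eps$ can always have a $\Gamma$-limit with a unique minimizer.\medskip

The density in the counterexample is unbounded. We do not decide whether selection can fail for bounded densities, nor do we give counterexamples for other values of $N\ge3$ and $d\ge2$.

\subsection*{Organization of the paper}
Section \ref{sec:setting} contains the assumptions and the estimates on the duality gap. The $\Gamma$-expansion is proved in Section \ref{sec:gamma} and made explicit in Section \ref{sec:explicit}. The counterexample occupies Section \ref{sec:counter}.

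\subsection*{Strategy of the proofs and some technical remarks}
The lower bound comes from the Laplace method on $k$-dimensional slices. The difficulty in the upper bound is that $D^2V$ is only a measure, and that no part of a plan can be neglected: an error in the rate on any fixed fraction of the mass costs a multiple of $\log(1/\eps)$. We cut the plan into countably many pieces according to the size of a maximal function of $D^2u$, and regularize each piece at its own scale. Finite entropy of $\rho$ makes the errors summable. Through the dissipation of entropy along the heat flow, it also lets us restore the marginals at cost $o(\eps)$.

For the counterexample, rotational symmetry reduces the problem to couplings on the plane $\{h_1+h_2+h_3=0\}$. There we build marginals that force the mass of one fixed cell to determine the masses of infinitely many small cells. Sets without three-term arithmetic progressions make a small cell very expensive in entropy, at little cost to the entropy of the marginal. Successive cells then push the minimizer in opposite directions.\medskip

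\noindent\emph{Related works:} Bounds on $I_\eps-I_0$ with error $O(\eps)$ are proved in \cite{CPT,EN2,NP}. The next term was found in \cite{EMR,CT} for the quadratic cost and in \cite{Pal} for smooth convex costs with regular potentials. Selection for the distance cost is studied in \cite{DL,NZ}.

The closest work is that of Nenna, Pass, Pegon and Tocquec \cite{NPPT}. They prove the first-order $\Gamma$-expansion for non-degenerate costs on the torus when $V$ is $C^{2,1}$, the contact set is a $C^{1,1}$ manifold, and the densities are Lipschitz and bounded away from zero. They also give variants for compactly supported marginals in $\R^d$ and for several marginals under a rank condition. General contact sets are left open there, and Corollary \ref{cor:two} settles this case in $\R^d$. The form of the limit appears in \cite{NPPT}, as does the scheme of adding Gaussian noise and then correcting the marginals by the shadow construction of Eckstein and Nutz \cite{EN}. What is new in Theorem \ref{thm:main} is the removal of the smoothness and compactness assumptions.

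Gw\'o\'zd\'z \cite{Gw} showed that entropic minimizers need not converge, using a specially designed Lipschitz cost on a Cantor group. In our example the cost is the Coulomb cost and the marginal is absolutely continuous.

\section{The duality gap and its Gibbs measures}\label{sec:setting}

We allow general costs and different marginals. Let $n=Nd$, and let $\rho_1,\dots,\rho_N$ be probability densities on $\R^d$ with
\begin{equation}\tag{M}
\int\rho_i\big(|\log\rho_i|+\log(1+|x|)\big)\,\d x<\infty .
\end{equation}
Let $\Pi$ be the narrowly compact set of their couplings, and let $S=\prod_i\spt\rho_i$. For a lower semicontinuous $c\colon\R^n\to\R\cup\{+\infty\}$, bounded below, put $I_\eps=\inf_\Pi C_\eps$. We assume:
\begin{enumerate}
\item[(K)] There are bounded, Lipschitz and semiconcave $u_i\colon\R^d\to\R$ with $\sum_i\int u_i\rho_i=I_0$ and
\[
V(x):=c(x)-\sum_iu_i(x_i)\ge0\quad\text{on }\R^n .
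\]
For some $\delta_0\in(0,1]$, the cost is $C^2$ with bounded second derivatives on the $\delta_0$-neighbourhood of the contact set $Z=\{V=0\}$.
\end{enumerate}
The optimal plans are then the elements of $\Pi$ concentrated on $Z$.

\begin{remark}\label{rem:K}
Condition (K) always holds for the cost \eqref{eq:riesz} with equal marginals $\rho$. Indeed, by \cite[Section 3]{BCD}, for atomless $\rho$ there is a bounded $u$ with $N\int u\rho=I_0$ and
\[
u(x)=\inf_{y_2,\dots,y_N}\Big\{c(x,y_2,\dots,y_N)-\sum_{j\ge2}u(y_j)\Big\}\quad\text{for all }x\in\R^d.
\]
Since $u$ is bounded, almost minimizing $y_j$ stay a fixed distance away from $x$. So $u$ is locally an infimum of functions with uniformly bounded first and second derivatives. Likewise $Z$ stays a fixed distance away from the diagonals $\{x_i=x_j\}$.
\end{remark}

For an integer $1\le k\le(N-1)d$, the growth condition is the following.
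\begin{enumerate}
\item[(Q$_k$)] There are $\lambda>0$ and $p\ge0$ such that, with $r(x)=\lambda(1+|x|)^{-p}$, every $x\in S$ admits a $k$-dimensional subspace $W\subset\R^n$ for which
\[
V(y)+V(z)\ge r(x)|y-z|^2\quad\text{whenever }y,z\in B(x,r(x))\text{ and }y-z\in W .
\]
\end{enumerate}
In this section and the next we assume (M), (K) and (Q$_k$). Decreasing $\lambda$, we may suppose $2\lambda<\delta_0$.

By Alexandrov's theorem there are Borel sets $G_i\subset\spt\rho_i$ of full $\rho_i$-measure at whose points $u_i$ has a second-order Taylor expansion. On $Z_*=Z\cap\prod_iG_i$ we have $\nabla V=0$ and $H:=D^2V\ge0$. By (Q$_k$), $H$ has rank at least $k$. Writing $\det_kH$ for the product of its $k$ largest eigenvalues, we define
\begin{equation}\label{eq:mu}
\mu=({\det}_kH)^{-1/2}\,\HH^{n-k}|_{Z_*},\qquad \mu_\eps=(2\pi\eps)^{-k/2}e^{-V/\eps}\,\mathcal L^n|_S .
\end{equation}

We fix a covering of $S$. Split each unit lattice cube into congruent half-open cubes whose diameter is between one quarter and one half of the infimum of $r$ on that unit cube. Let $Q_j$ be the resulting cubes that meet $S$. Applying (Q$_k$) at a point of $Q_j\cap S$ gives a ball $B_j\supset\overline{Q_j}$ of radius $r_j$ and a subspace $W_j$ with
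\begin{equation}\label{eq:Qj}
V(y)+V(z)\ge r_j|y-z|^2\qquad(y,z\in B_j,\ y-z\in W_j).
\end{equation}
The number of cubes meeting $B(0,R)$ and the corresponding $1/r_j$ grow at most polynomially in $R$. Hence, for $\psi(x)=q\log(1+|x|)$ with $q>n$ large,
\begin{equation}\label{eq:psi}
\sum_jr_j^{-k/2}\sup_{Q_j}e^{-\psi}<\infty,\qquad \log(1/r_j)\le C(1+\psi)\ \text{ on }Q_j .
\end{equation}
By (M), $\psi$ is uniformly integrable over $\Pi$. Let $\pr_j$ be the orthogonal projection onto $W_j^\perp$, and let $H_j$ be the restriction of the quadratic form $H$ to $W_j$. By \eqref{eq:Qj}, $\pr_j$ is injective on $Z\cap B_j$, and $H_j\ge2r_j$ on $Z_*\cap B_j$.

\subsection{Some properties of the entropy}
We write $\KL(\gamma|\nu)=\int\log\frac{\d\gamma}{\d\nu}\,\d\gamma$ if $\gamma\ll\nu$, and $+\infty$ otherwise. For a probability $\gamma$, a finite measure $\nu$ and a bounded Borel function $\varphi$,
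\begin{equation}\label{eq:DV}
\KL(\gamma|\nu)\ge\int\varphi\,\d\gamma-\log\int e^\varphi\,\d\nu .
\end{equation}
The supremum of the right side over $\varphi\in C_b$ equals the left side, so $\KL$ is jointly lower semicontinuous. It does not increase when one Markov kernel is applied to both arguments (the data processing inequality).

If $\gamma\in\Pi$ and $e^{-\psi}\nu$ is finite, then $\KL(\gamma|\nu)=\KL(\gamma|e^{-\psi}\nu)-\int\psi\,\d\gamma$. This functional is bounded below and lower semicontinuous on $\Pi$, and strictly convex where finite. In particular $C_\eps$ has a unique minimizer $\gamma_\eps$ if $\eps>0$ and $I_\eps<\infty$. When $c$ is symmetric and the marginals are equal, symmetrization does not increase $C_\eps$. Then $\gamma_\eps$ is symmetric and $I_\eps$ agrees with \eqref{eq:intro}.

We denote the quadratic Wasserstein distance by $\mathcal W_2$.

\begin{lemma}\label{lem:heat}
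Let $\nu$ be a compactly supported probability density of finite entropy. Let $\nu_\eps$ be its convolution with the centred Gaussian of covariance $\eps A$, where $A\ge0$. Then $0\le E[\nu]-E[\nu_\eps]\to0$ as $\eps\to0$, and
\[
\mathcal W_2^2(\nu,\nu_\eps)\le\tfrac\eps2\|A\|\big(E[\nu]-E[\nu_\eps]\big).
\]
\end{lemma}
\begin{proof}
The first claim follows from the convexity of $E$ and its lower semicontinuity under narrow convergence with bounded second moments. If $A=\mathrm{Id}$, then $\nu_t$ solves the continuity equation with velocity $v_t=-\frac12\nabla\log\nu_t$, and $\frac{\d}{\d t}E[\nu_t]=-2\int|v_t|^2\nu_t$. The estimate then follows from the Benamou--Brenier bound $\mathcal W_2^2(\nu,\nu_\eps)\le\eps\int_0^\eps\int|v_t|^2\nu_t\,\d t$; see \cite{AGS}. An invertible $A$ reduces to this case by the change of variables $A^{-1/2}$. For a singular $A$, use $A+\eta\,\mathrm{Id}$ and let $\eta\to0$, again by lower semicontinuity.
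\end{proof}

\subsection{Some properties of the duality gap}
The rectifiability in the next lemma is related to results in \cite{MPW,Pass1,BF}.

\begin{lemma}\label{lem:area}
The rank of $H$ equals $k$ at $\mu$-almost every point. If $W$ is a $k$-dimensional subspace and $\pr$ is the orthogonal projection onto $W^\perp$, then for every Borel $g\ge0$
\begin{equation}\label{eq:area}
\int g\sqrt{\det H|_W}\,\d\mu=\int_{W^\perp}\ \sum_{x\in Z_*,\ \pr x=z}g(x)\,\d z .
\end{equation}
\end{lemma}
\begin{proof}
Let $x\in Z_*\cap B_j$. The Taylor expansion at $x$ gives
\begin{equation}\label{eq:secant}
|H(x)^{1/2}(y-x)|=o(|y-x|)\quad\text{as }Z\ni y\to x .
\end{equation}
Since $H_j(x)>0$, there is an integer $l$ such that $|y-x|\le l|\pr_j(y-x)|$ for all $y\in Z\cap B(x,1/l)$. Sort the points $x$ according to $l$, and cut each class into pieces of diameter less than $1/l$. This writes $Z_*$ as a countable union of Borel subsets of $(n-k)$-dimensional Lipschitz graphs.

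At $\HH^{n-k}$-almost every point of such a piece, the approximate tangent plane $T$ exists, and it lies in $\ker H$ by \eqref{eq:secant}. As the rank is at least $k$, we get $T=\ker H$. The Jacobian $J$ of $\pr\colon T\to W^\perp$ equals that of the orthogonal projection $W\to T^\perp$, because complementary minors of an orthogonal matrix have the same modulus. Thus $\det H|_W=J^2\det_kH$, and \eqref{eq:area} is the area formula.
\end{proof}

\begin{lemma}\label{lem:laplace}
We have $\sup_\eps\int e^{-\psi}\,\d\mu_\eps<\infty$ and $\int e^{-\psi}\,\d\mu<\infty$. For every compact $K\subset\prod_iG_i$ and every continuous $g\ge0$,
\[
\limsup_{\eps\to0}\int_Kg\,\d\mu_\eps\le\int_Kg\,\d\mu .
\]
\end{lemma}
\begin{proof}
On a slice $B_j\cap(z+W_j)$, the set $\{V\le t\}$ has diameter at most $(2t/r_j)^{1/2}$ by \eqref{eq:Qj}. Therefore
\begin{equation}\label{eq:slice}
(2\pi\eps)^{-k/2}\int_{B_j\cap(z+W_j)}e^{-V/\eps}\,\d\HH^k\le Cr_j^{-k/2},
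\end{equation}
and $\mu_\eps(B_j)\le Cr_j^{-k/2}$. The same bound holds for $\mu(B_j)$, by \eqref{eq:area} with $W=W_j$. The first two claims now follow from \eqref{eq:psi}.

For the last claim, a partition of unity lets us assume that $\spt g$ is a compact subset of one $B_j$. Insert $g1_K$ in the integral \eqref{eq:slice}. If $V$ has no zero on the compact set $K\cap\spt g\cap(z+W_j)$, the resulting expression tends to $0$. Otherwise $V$ has exactly one zero $x$ there, $x\in Z_*$, and $V(x+w)\ge r_j|w|^2$ on the slice. Substituting $w=\sqrt\eps\,w'$ and using dominated convergence, we bound the upper limit by $g(x)\det H_j(x)^{-1/2}$. Now integrate in $z$, using the reverse Fatou lemma, which \eqref{eq:slice} permits, and \eqref{eq:area}.
\end{proof}

\begin{lemma}\label{lem:max}
There is a Borel function $M\colon Z_*\to[1,\infty)$ such that
\[
V(y)\le M(x)|y-x|^2\qquad(x\in Z_*,\ |y-x|<\delta_0),
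\]
and $\int\log M\,\d\gamma<\infty$ for every optimal plan $\gamma$. In particular $H\le2M$.
\end{lemma}
\begin{proof}
Choose $\Lambda\ge0$ so that $\phi=\Lambda|\cdot|^2-u_i$ is convex. For $a\in G_i$ put
\[
\phi_a(b)=\phi(b)-\phi(a)-\nabla\phi(a)\cdot(b-a),\qquad M_i(a)=\sup_{0<|b-a|\le1}\frac{\phi_a(b)}{|b-a|^2}<\infty .
\]
Since $\nabla V=0$ on $Z_*$, the function $M(x)=C+\sum_iM_i(x_i)$ gives the pointwise bound.

The function $\phi_a$ is nonnegative and subharmonic. So for $|b-a|=t\le1$, the value $\phi_a(b)$ is at most $2^d$ times the mean of $\phi_a$ over $B(a,2t)$, and hence at most $2^d$ times its mean over $\partial B(a,2t)$. This gives
\[
\phi_a(b)\le2^d\int_0^{2t}\frac{\Delta\phi(B(a,\tau))}{\HH^{d-1}(\partial B(a,\tau))}\,\d\tau\le Ct^2\sup_{\tau\le2}\frac{\Delta\phi(B(a,\tau))}{|B(a,\tau)|}.
\]
As $u_i$ is Lipschitz, the measure $\Delta\phi$ has uniformly bounded mass on unit balls. The weak type maximal inequality yields $|\{M_i>t\}\cap Q|\le C/t$ for every unit cube $Q$. Hence $g(a)=(1+M_i(a))^{1/2}(1+|a|)^{-d-1}$ is Lebesgue integrable on $G_i$. Jensen's inequality gives $\int\rho_i\log(g/\rho_i)\le\log\int g$, so $\int\rho_i\log(1+M_i)<\infty$ by (M).
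\end{proof}

\section{The first-order $\Gamma$-expansion of the regularized cost}\label{sec:gamma}

For $\gamma\in\Pi$ we have $\int c\,\d\gamma-I_0=\int V\,\d\gamma$, and so
\[
\FF_\eps[\gamma]:=\frac{C_\eps[\gamma]-I_0}{\eps}-\frac k2\log\frac1{2\pi\eps}=\KL(\gamma|\mu_\eps).
\]

\begin{theorem}\label{thm:main}
Assume {\rm(M)}, {\rm(K)} and {\rm(Q$_k$)}. As $\eps\to0$, the functionals $\FF_\eps$ $\Gamma$-converge on $\Pi$, for the narrow topology, to $\FF=\KL(\,\cdot\,|\mu)$. If $\FF\not\equiv+\infty$, then $\FF$ has a unique minimizer $\gamma_0$, the plans $\gamma_\eps$ converge narrowly to $\gamma_0$, and
\begin{equation}\label{eq:expansion}
I_\eps=I_0+\frac k2\,\eps\log\frac1{2\pi\eps}+\eps\FF[\gamma_0]+o(\eps).
\end{equation}
For a symmetric cost and equal marginals, the $\Gamma$-convergence also holds on $\Pi_N^{\mathrm{sym}}(\rho)$.
\end{theorem}

The assertions on minimizers follow from the $\Gamma$-convergence, since $\Pi$ is compact and $\FF$ is strictly convex and bounded below. The last assertion follows by symmetrizing recovery sequences. So we fix $\gamma\in\Pi$ and prove:
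\begin{align*}
&\liminf_{\eps\to0}\FF_\eps[\beta_\eps]\ge\FF[\gamma]\quad\text{whenever }\beta_\eps\to\gamma\text{ in }\Pi,\tag{I}\\
&\limsup_{\eps\to0}\FF_\eps[\beta_\eps]\le\FF[\gamma]\quad\text{for some }\beta_\eps\to\gamma\text{ in }\Pi.\tag{II}
\end{align*}

\subsection{Proof of condition (I)}
Let $\varphi\in C_b(\R^n)$ and $L,\eta>0$. Choose a product $K$ of compact subsets of the $G_i$ such that every element of $\Pi$ gives mass at most $\eta$ to $K^c$. Apply \eqref{eq:DV} to the measure $e^{-\psi}\mu_\eps$ and the function $\varphi-L1_{K^c}$. By the first part of Lemma \ref{lem:laplace},
\[
\FF_\eps[\beta_\eps]\ge\int(\varphi-\psi)\,\d\beta_\eps-L\eta-\log\Big(\int_Ke^{\varphi-\psi}\,\d\mu_\eps+C_\varphi e^{-L}\Big).
\]
The second part of that lemma and the uniform integrability of $\psi$ give
\[
\liminf_{\eps\to0}\FF_\eps[\beta_\eps]\ge\int(\varphi-\psi)\,\d\gamma-L\eta-\log\Big(\int e^{\varphi-\psi}\,\d\mu+C_\varphi e^{-L}\Big).
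\]
Let $\eta\to0$, then $L\to\infty$, and take the supremum over $\varphi$. This proves (I).

\subsection{Constructing the approximation}
For (II) we may assume $\FF[\gamma]<\infty$, so $\gamma$ is concentrated on $Z_*$. Fix $\eta>0$. We start from the partition of $Z_*$ into the sets
\[
A_{j,l}=\{x\in Z_*\cap Q_j:\ 2^{l-1}\le M(x)<2^l\},\qquad l\ge1 .
\]
The weights $w_{j,l}=2^{-l}\sup_{Q_j}e^{-\psi}$ are summable, and by Lemma \ref{lem:max}
\[
\sum_{j,l}\gamma(A_{j,l})\log(1/w_{j,l})\le\int(\psi+\log2M)\,\d\gamma<\infty .
\]
By Jensen's inequality, the partition has finite Shannon entropy under $\gamma$.

For a positive definite $\Sigma$ on $W_j$ and $x\in Z_*\cap Q_j$, let
\[
D(x,\Sigma)=\tfrac12\big(\tr(\Sigma H_j(x))-k-\log\det(\Sigma H_j(x))\big)\ge0 .
\]
On $A_{j,l}$ we have $2r_j\le H_j\le2^{l+1}$. So the choice $\Sigma=2^{-l}\mathrm{Id}$ gives $D\le C(1+\psi+\log M)$ by \eqref{eq:psi}, and this bound is $\gamma$-integrable. Hence, outside finitely many of the $A_{j,l}$, the integral of $D$ is at most $\eta$. On each of these finitely many sets, $H_j$ ranges in a compact set of positive definite forms. We split each of them into finitely many Borel pieces on which a constant $\Sigma$, close to $H_j^{-1}$, gives $D\le\eta$.

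After discarding null sets we have a countable partition $(A_\alpha)$, with masses $p_\alpha=\gamma(A_\alpha)>0$. Each piece comes with an index $j=j(\alpha)$, a bound $M_\alpha=2^l$ for $M$, and a covariance $\Sigma_\alpha$ on $W_j$. They satisfy
\begin{equation}\label{eq:partition}
\kappa:=-\sum_\alpha p_\alpha\log p_\alpha<\infty,\qquad L:=\sup_\alpha M_\alpha\|\Sigma_\alpha\|<\infty,\qquad\sum_\alpha\int_{A_\alpha}D(x,\Sigma_\alpha)\,\d\gamma\le2\eta .
\end{equation}

Let $X$ have law $\gamma$, and let $J$ be the index with $X\in A_J$. Conditionally on $J=\alpha$, we proceed as follows. Let $\xi$ be a centred Gaussian vector in $W_j$ with covariance $\Sigma_\alpha$, independent of $X$, and put $Y=X+\sqrt\eps\,\xi$. Let $\nu_i^\alpha$ and $\nu_{i,\eps}^\alpha$ be the conditional laws of $X_i$ and $Y_i$. Disintegrating a $\mathcal W_2$-optimal coupling gives a Markov kernel that sends $\nu^\alpha_{i,\eps}$ to $\nu_i^\alpha$. Apply these kernels independently to $Y_1,\dots,Y_N$, and call the result $Y'$.

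We let $\beta_\eps$ be the law of $Y'$. Since $Y_i'$ and $X_i$ have the same conditional laws, $\beta_\eps\in\Pi$. For the same reason, $Y'$ lies almost surely in the same cube $Q_j$ as $X$.

\subsection{Convergence of the approximations and of their cost}
Put
\[
e_\alpha(\eps)=\sum_i\big(E[\nu_i^\alpha]-E[\nu_{i,\eps}^\alpha]\big).
\]
We have $E[\nu_i^\alpha]\ge0$, because $\nu_i^\alpha$ lives on a cube of volume at most $1$. From $\nu_i^\alpha\le\rho_i/p_\alpha$ we get $\sum_\alpha p_\alpha E[\nu_i^\alpha]\le E[\rho_i]+\kappa$. For $\eps\le1$ the variances of the $\nu^\alpha_{i,\eps}$ are uniformly bounded, so $E[\nu^\alpha_{i,\eps}]\ge-C$. Lemma \ref{lem:heat} and dominated convergence now give
\begin{equation}\label{eq:e}
e(\eps):=\sum_\alpha p_\alpha e_\alpha(\eps)\to0,\qquad\Ex\big[M_J|Y'-Y|^2\big]\le\tfrac12L\eps\,e(\eps).
\end{equation}
Since $\Ex[M_J|\xi|^2]\le kL$, it follows that
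\[
M_J^{1/2}\,\frac{Y'-X}{\sqrt\eps}\to M_J^{1/2}\xi\quad\text{in }L^2 .
\]
In particular $\beta_\eps\to\gamma$. By the Taylor expansion at $X$, the variables $V(Y')/\eps$ converge in probability to $\frac12H(X)\xi\cdot\xi$. They are bounded by $M_J|Y'-X|^2/\eps$, which converges in $L^1$. Hence
\begin{equation}\label{eq:cost}
\frac1\eps\int V\,\d\beta_\eps\to\frac12\sum_\alpha\int_{A_\alpha}\tr(\Sigma_\alpha H_j)\,\d\gamma .
\end{equation}

\subsection{The entropy of the approximations}
Let $\gamma^\alpha$, $\omega_\eps^\alpha$ and $\beta_\eps^\alpha$ be the laws of $X$, $Y$ and $Y'$ given $J=\alpha$. By \eqref{eq:area}, the conditional density of $\pr_jY=\pr_jX$ at the point $\pr_jx$, for $x\in A_\alpha$, is
\[
p_\alpha^{-1}\,\frac{\d\gamma}{\d\mu}(x)\,\det H_j(x)^{-1/2}.
\]
This projection determines $X$. Given the projection, $Y$ is therefore Gaussian along $W_j$ with covariance $\eps\Sigma_\alpha$. Summing over $\alpha$,
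\begin{equation}\label{eq:entY}
\sum_\alpha p_\alpha E[\omega_\eps^\alpha]=\FF[\gamma]+\kappa-\frac12\sum_\alpha\int_{A_\alpha}\log\det(\Sigma_\alpha H_j)\,\d\gamma-\frac k2-\frac k2\log(2\pi\eps).
\end{equation}
The data processing inequality gives $\KL(\beta_\eps^\alpha|\bigotimes_i\nu_i^\alpha)\le\KL(\omega_\eps^\alpha|\bigotimes_i\nu_{i,\eps}^\alpha)$, that is,
\begin{equation}\label{eq:dp}
E[\beta_\eps^\alpha]\le E[\omega_\eps^\alpha]+e_\alpha(\eps).
\end{equation}
Finally,
\begin{equation}\label{eq:mix}
E[\beta_\eps]=\sum_\alpha p_\alpha E[\beta_\eps^\alpha]-\sum_\alpha p_\alpha\KL(\beta_\eps^\alpha|\beta_\eps).
\end{equation}
Since $\beta_\eps^\alpha\to\gamma^\alpha$ and $\beta_\eps\to\gamma$, lower semicontinuity and Fatou's lemma show that the lower limit of the last sum is at least $\sum_\alpha p_\alpha\KL(\gamma^\alpha|\gamma)=\kappa$.

\subsection{Proof of condition (II)}
When we combine \eqref{eq:e}--\eqref{eq:mix}, the two terms $\kappa$ cancel. By \eqref{eq:partition},
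\[
\limsup_{\eps\to0}\FF_\eps[\beta_\eps]\le\FF[\gamma]+\sum_\alpha\int_{A_\alpha}D(x,\Sigma_\alpha)\,\d\gamma\le\FF[\gamma]+2\eta .
\]
A diagonal argument in $\eta$ gives (II), and Theorem \ref{thm:main} is proved.\qed

\section{Explicit expansions for Coulomb-type costs}\label{sec:explicit}

We first verify the growth condition. The exchange of coordinates used for this goes back to \cite{MPW,Pass1}, and was applied to entropic rates in \cite{CPT,NP}.

\begin{proposition}\label{prop:Q}
Assume {\rm(K)}. Then {\rm(Q$_k$)} holds in each of the following cases.
\begin{enumerate}[\rm(a)]
\item $S$ is compact, each $u_i$ is $C^2$ near $\spt\rho_i$, and $D^2V$ has rank at least $k$ on $Z\cap S$.
\item $N=2$, $k=d$, $S$ is compact, and $D^2_{x_1x_2}c$ is invertible on $Z\cap S$.
\item $c$ is a Riesz cost, $k=(N-1)d$, and either $N=2$ or $d=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
When $S$ is compact, the Lebesgue number lemma shows that it suffices to obtain the inequality, with some positive constant, near each $x\in S$. This is clear if $V(x)>0$. If $V(x)=0$ in case (a), choose $W$ on which $D^2V(x)$ is positive definite. Near $x$ we then have $V(y)+V(z)\ge2V(\frac{y+z}2)+C^{-1}|y-z|^2$ for $y-z\in W$. This proves (a).

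For the other cases, write $z-y=h'+h''$, where $h'$ keeps some of the $N$ components of $h=z-y$ and $h''$ keeps the others. Subtract $V(y+h')+V(y+h'')\ge0$ from $V(y)+V(z)$. The potentials cancel, and we get
\begin{equation}\label{eq:exchange}
V(y)+V(z)\ge\int_0^1\!\!\int_0^1D^2c(y+ah'+bh'')[h',h'']\,\d a\,\d b .
\end{equation}
For $N=2$, let $B=D^2_{x_1x_2}c(x)$, choose an orthogonal $O$ with $BO=(BB^T)^{1/2}$, and let $W=\{(v,Ov):v\in\R^d\}$. Take $h'=(v,0)$ and $h''=(0,Ov)$. The right side of \eqref{eq:exchange} is at least $(\sigma-\omega)|v|^2$, where $\sigma$ is the least singular value of $B$ and $\omega$ is the oscillation of $D^2c$ on $B(x,3r(x))$. This proves (b).

In case (c), take $p=s+2$ and $\lambda$ small. If $x$ is within a small fixed distance of a diagonal, then $V\ge1$ on $B(x,r(x))$ and there is nothing to prove. Otherwise, for $N=2$ we have $\sigma\ge C^{-1}(1+|x|)^{-p}$ and $\omega\le Cr(x)$, which suffices. For $d=1$, take $W=\{\sum_ih_i=0\}$ and let $h'$ keep the positive components of $h$. On $B(x,3r(x))$ we have $\partial_i\partial_jc\le-C^{-1}(1+|x|)^{-p}$ for $i\ne j$. Since $\sum_ih_i'=-\sum_ih_i''\ge|h|/2$, the right side of \eqref{eq:exchange} is at least $C^{-1}(1+|x|)^{-p}|h|^2/4$.
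\end{proof}

For $\gamma\in\Pi$, let $m_i^\gamma(x)$ be the conditional probability of the single point $x$ given its $i$th coordinate. Let $H^{(i)}$ be the matrix $H$ without the rows and columns of that coordinate.

\begin{proposition}\label{prop:top}
Assume {\rm(M)}, {\rm(K)} and {\rm(Q$_k$)} with $k=(N-1)d$. Then every optimal plan $\gamma$ satisfies, for each $i$,
\begin{equation}\label{eq:top}
\FF[\gamma]=E[\rho_i]+\int\log m_i^\gamma\,\d\gamma+\frac12\int\log\det H^{(i)}\,\d\gamma,
\end{equation}
and all these terms are finite.
\end{proposition}
\begin{proof}
Apply \eqref{eq:area} with $W=\{x_i=0\}$. Since $\sqrt{\det H^{(i)}}\,\mu$ is $\sigma$-finite, almost every fibre of $Z_*$ over $x_i$ is countable. As $\gamma$ is concentrated on $Z_*$, the same formula gives
\[
\gamma=\rho_i(x_i)\,m_i^\gamma\sqrt{\det H^{(i)}}\,\mu .
\]
The logarithm of each of the three factors has $\gamma$-integrable positive part, by (M), by $m_i^\gamma\le1$ and by Lemma \ref{lem:max}. Since $\FF[\gamma]>-\infty$, all three logarithms are integrable.
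\end{proof}

For $N=2$ the potentials can be eliminated. Almost everywhere $H=R^TR$ for a $d\times2d$ matrix $R$, so $\det H^{(1)}\det H^{(2)}=(\det D^2_{x_1x_2}c)^2$. Averaging \eqref{eq:top} over $i$ yields
\begin{equation}\label{eq:two}
\FF[\gamma]=\frac{E[\rho_1]+E[\rho_2]}2+\frac12\int\log\big(m_1^\gamma\,m_2^\gamma\,|\det D^2_{x_1x_2}c|\big)\,\d\gamma .
\end{equation}

\begin{corollary}\label{cor:two}
Let $\rho_1,\rho_2$ be compactly supported densities of finite entropy. Let $c\in C^2(\R^{2d})$ satisfy $\det D^2_{x_1x_2}c\ne0$ on $S$. Then all conclusions of Theorem \ref{thm:main} hold with $k=d$. The limit $\FF$ is finite and given by \eqref{eq:two} on optimal plans, and is $+\infty$ elsewhere.
\end{corollary}
\begin{proof}
After multiplying by a cutoff equal to $1$ near $S$, we may assume that $c$ has compact support. Take continuous Kantorovich potentials $v_1,v_2$ on the two supports, and set
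\[
u_1=\inf_{y\in\spt\rho_2}\big(c(\cdot,y)-v_2(y)\big),\qquad u_2=\inf_{x\in\R^d}\big(c(x,\cdot)-u_1(x)\big).
\]
Then $u_i\ge v_i$ on $\spt\rho_i$, and (K) holds. Apply Propositions \ref{prop:Q}(b) and \ref{prop:top}.
\end{proof}

\begin{theorem}\label{thm:riesz}
Let $c$ be the cost \eqref{eq:riesz}, let all marginals equal a density $\rho$ satisfying {\rm(M)}, and let $N=2$ or $d=1$. Then all conclusions of Theorem \ref{thm:main} hold with $k=(N-1)d$, and $\gamma_0$ is the unique symmetric optimal plan. For $N=2$,
\[
\FF[\gamma_0]=E[\rho]+\frac12\int\log\frac{s^d(s+1)}{|x_1-x_2|^{d(s+2)}}\,\d\gamma_0 .
\]
For $d=1$,
\[
\FF[\gamma_0]=NE[\rho]-\log\big((N-1)!\big)+\frac12\int\log\Big(\sum_{\mathcal T}\prod_{\{i,j\}\in\mathcal T}\frac{s(s+1)}{\rho(x_i)\rho(x_j)|x_i-x_j|^{s+2}}\Big)\d\gamma_0,
\]
where $\mathcal T$ runs over the trees with vertex set $\{1,\dots,N\}$.
\end{theorem}
\begin{proof}
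By Remark \ref{rem:K} and Propositions \ref{prop:Q}(c) and \ref{prop:top}, it only remains to identify $\gamma_0$ and $\FF[\gamma_0]$. The plan $\gamma_0$ is optimal, and it is symmetric as a limit of symmetric plans.

Let $N=2$. On $Z_*$, the equations $\nabla u(x_i)=\nabla_{x_i}c$ determine each of $x_1,x_2$ from the other. So the optimal plan is unique and $m_1^{\gamma_0}=m_2^{\gamma_0}=1$. The formula is then \eqref{eq:two}.

Let $d=1$, and let $\mathsf q$ be the quantile function of $\rho$. By \cite{CDD} (see also \cite[Theorem 1.1]{GKR}), the unique symmetric optimal plan is the symmetrization of the law of
\[
x(t)=\big(\mathsf q(t+\tfrac{i-1}N)\big)_{i=1}^N,\qquad t\text{ uniform on }(0,1/N).
\]
Thus $m_1^{\gamma_0}=1/(N-1)!$. For almost every $t$ we have $x(t)\in Z_*$, and $x'(t)$ exists with components $v_i=1/\rho(x_i(t))$. By \eqref{eq:secant}, $Hv=0$. Hence the matrix $(v_iH_{ij}v_j)$ has zero row sums. It is the Laplacian of the complete graph with weights $s(s+1)|x_i-x_j|^{-s-2}v_iv_j$. By Kirchhoff's matrix-tree theorem, the sum over $\mathcal T$ equals $\det H^{(1)}\prod_{i\ge2}v_i^2$. The same holds at the permutations of $x(t)$, and \eqref{eq:top} gives the formula.
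\end{proof}

\section{Failure of selection for three Coulomb particles}\label{sec:counter}

In this section $N=d=3$ and $c$ is the Coulomb cost.

\begin{theorem}\label{thm:counter}
There is a compactly supported probability density $\rho$ on $\R^3$, with $\rho\log\rho\in L^1$, such that the unique minimizers $\gamma_\eps$ of \eqref{eq:intro} do not converge narrowly as $\eps\to0$.
\end{theorem}

\subsection{A radial potential}
Pass \cite{Pass2} observed that rotations can produce four-dimensional contact sets. The expansion of the radial cost near the equilateral triangle was used by Colombo and Stra \cite{CS}.

\begin{lemma}\label{lem:radial}
There are a smooth radial $u\colon\R^3\to\R$, constant outside a ball, and smooth curves $a_1,a_2,a_3\colon[0,1]\to\R^2\times\{0\}$ with the following properties.
\begin{enumerate}[\rm(a)]
\item The radii $r_i(t)=|a_i(t)|$ are positive, have nonvanishing derivatives and have disjoint ranges. Put $\Omega_i=\{|x|\in r_i([0,1])\}$ and $\Omega=\bigcup_i\Omega_i$.
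\item $V=c-\sum_iu(x_i)\ge0$ on $\R^9$. Its zeros in $\Omega^3$ are the permutations of the points of
\[
Z_0=\{(Ra_1(t),Ra_2(t),Ra_3(t)):\ R\in SO(3),\ t\in[0,1]\},
\]
and $D^2V$ has rank $5$ there.
\item The vectors $\nabla u(a_i(t))$ are nonzero, have sum zero, and span $\R^2\times\{0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bar c(r)$ be the minimum of $c(r_1\omega_1,r_2\omega_2,r_3\omega_3)$ over unit vectors $\omega_i$, and let $\mathbf1=(1,1,1)$. Since $\sum_{i<j}|\omega_i-\omega_j|^2=9-|\sum_i\omega_i|^2$, Jensen's inequality gives
\[
c(\omega)\ge3\Big(3-\tfrac13\big|\textstyle\sum_i\omega_i\big|^2\Big)^{-1/2}.
\]
So $\bar c(\mathbf1)=\sqrt3$, and the minimizers form the free $SO(3)$-orbit $\{\sum_i\omega_i=0\}$. The minimum is non-degenerate transversally to this orbit, because $\omega\mapsto\sum_i\omega_i$ is a submersion there. By compactness and the implicit function theorem on a transversal slice, for $r$ near $\mathbf1$ the minimizers form one transversally non-degenerate orbit, depending smoothly on $r$. Thus $\bar c$ is smooth and symmetric near $\mathbf1$.

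Let $a=\partial_1^2\bar c(\mathbf1)$ and $b=\partial_1\partial_2\bar c(\mathbf1)$. Homogeneity of degree $-1$ gives $\partial_i\bar c(\mathbf1)=-1/\sqrt3$ and $a+2b=2/\sqrt3$. Translating the equilateral triangle by a vector $v$ in its plane does not change $c$. Hence
\[
\sqrt3\ge\bar c\big((|\omega_i+v|)_i\big)=\sqrt3+\tfrac34\big(a-b-\tfrac1{\sqrt3}\big)|v|^2+O(|v|^3).
\]
So $a-b\le1/\sqrt3$, and therefore $b>0$. For a suitable quadratic polynomial $\phi$,
\begin{equation}\label{eq:radialtaylor}
\bar c(\mathbf1+y)=\sum_i\phi(y_i)+\frac b2(y_1+y_2+y_3)^2+O(|y|^3).
\end{equation}

Take $y=\delta(1,2,-3)$ with $\delta>0$ small, and put $r^0=\mathbf1+y$. For $i=2,3$, define $U$ near $r_i^0$ as the quadratic polynomial with
\[
U(r_i^0)=\phi(y_i),\qquad U'(r_i^0)=\partial_i\bar c(r^0),\qquad U''=\partial_i^2\bar c(r^0)-2b .
\]
At $r^0$, the function $\bar c-U(r_2)-U(r_3)$ is critical in $(r_2,r_3)$, with Hessian $b\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)+O(\delta)$. For $r_1$ near $r_1^0$, define $U(r_1)$ as its local minimum value in $(r_2,r_3)$. The minimum point is smooth in $r_1$, with derivative $-(\frac13,\frac13)+O(\delta)$. So $\bar V=\bar c-\sum_iU(r_i)$ is nonnegative near $r^0$ and vanishes exactly on a curve. Along this curve its Hessian has rank $2$, and $U'(r_i)=\partial_i\bar c\ne0$. We parametrize a short closed arc of the curve by $t\in[0,1]$.

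We have $U(r_1^0)=\phi(y_1)+O(\delta^3)$. If $(i,j,l)$ is not a permutation of $(1,2,3)$, then $|y_i+y_j+y_l|\ge\delta$, so $\bar V(r_i^0,r_j^0,r_l^0)>0$ by \eqref{eq:radialtaylor}. Consequently, when all three points lie in the union of three thin open shells, the function
\[
c-\sum_iU(|x_i|)=\big(c-\bar c(|x_1|,|x_2|,|x_3|)\big)+\bar V(|x_1|,|x_2|,|x_3|)
\]
is nonnegative and has the zeros described in (b). At a zero, the kernel of its Hessian is the intersection of the kernels for the two summands. This intersection has dimension $3+1$, so the rank is $5$.

Put $u=\chi U(|\cdot|)-2(1-\chi)\sup|U|$, where $\chi$ is a radial cutoff supported in the open shells and equal to $1$ near $\Omega$. Then $V\ge0$ everywhere. At a zero in $\Omega^3$ we have $\sum_i\nabla u(x_i)=\sum_i\nabla_{x_i}c=0$, and $\nabla u(x_i)$ is a nonzero multiple of $x_i$. So the $x_i$ are linearly dependent. Being close to equilateral, they span a plane. Rotating this plane to $\R^2\times\{0\}$, smoothly in $t$, defines the $a_i(t)$.
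\end{proof}

\subsection{Reduction to couplings on a plane}
Let $e=(0,0,1)$, $h(x)=\nabla u(x)\cdot e$ and $\mathbf h(x_1,x_2,x_3)=(h(x_i))_i$. Then $\mathbf h$ maps $Z_0$ into the plane
\[
P=\{h_1+h_2+h_3=0\}.
\]
On $P$, areas, densities and the entropy $E$ refer to $\d h_1\d h_2$. Let $\mu_0=(\det_5D^2V)^{-1/2}\HH^4|_{Z_0}$. We fix $h_0>0$ so small that the following two facts hold.

First, the image of $\mu_0$ under $\Phi=(t,\mathbf h)$ has a density between $1/C$ and $C$ on $[0,1]\times P_0$, where $P_0=P\cap[-h_0,h_0]^3$. Indeed, $\mu_0$ is the product of the Haar measure in $R$ and a positive continuous density in $t$. Moreover $h(Ra_i(t))=\nabla u(a_i(t))\cdot R^{-1}e$, where $R^{-1}e$ is uniform on the sphere. By Lemma \ref{lem:radial}(c), $\mathbf h$ is an invertible linear function of the horizontal part of $R^{-1}e$.

Second, $t=r_i^{-1}(|x|)$, $h$ and the azimuth $\vartheta$ are smooth coordinates on $\Omega_i\cap\{|h|\le h_0\}$. At fixed $h$, the distance $r_i(1-h^2/U'(r_i)^2)^{1/2}$ to the vertical axis has $t$-derivative bounded away from zero.

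For a probability density $\nu$ on $[-h_0,h_0]$, let $\rho^\nu$ be the probability measure equal to $\frac1{6\pi}\nu(h)\,\d t\,\d h\,\d\vartheta$ on each $\Omega_i$. Its Lebesgue density is comparable to $\nu(h(x))$ on $\Omega$, so it has finite entropy if $\nu$ does. Its horizontal projection has a bounded density on a bounded set, uniformly in $\nu$. Thus
\begin{equation}\label{eq:coulomb}
\sup_\nu\sup_{y\in\R^3}\int|x-y|^{-1}\,\d\rho^\nu(x)<\infty .
\end{equation}
If $E[\nu]<\infty$, the product plan shows that $I_\eps<\infty$ for $\rho^\nu$. We call the minimizer $\gamma_\eps^\nu$. Let $\Pi_P(\nu)$ be the set of symmetric probabilities on $P$ with marginals $\nu$.

\begin{lemma}\label{lem:reduction}
There is a constant $C_1$ such that the following hold for all densities $\nu,\nu'$ on $[-h_0,h_0]$ of finite entropy.
\begin{enumerate}[\rm(a)]
\item If $\inf_{\Pi_P(\nu)}E<\infty$, then $\gamma_\eps^\nu$ has a narrow limit $\gamma_0^\nu$. The measure $\mathbf h_\sharp\gamma_0^\nu$ belongs to $\Pi_P(\nu)$, and $E[\mathbf h_\sharp\gamma_0^\nu]\le\inf_{\Pi_P(\nu)}E+C_1$.
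\item With $\eta=\|\nu-\nu'\|_1$, we have $\|\gamma_\eps^\nu-\gamma_\eps^{\nu'}\|_1\le C_1\big(\eta+\sqrt{\eta/\eps}\,\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\pi\in\Pi_P(\nu)$ have finite entropy, and let $g$ be the density of $\d t\otimes\pi$ with respect to $\Phi_\sharp\mu_0$. The probability $(g\circ\Phi)\mu_0$ is invariant under rotations about the vertical axis, so its $i$th marginal is $3\rho^\nu|_{\Omega_i}$. Its symmetrization $\gamma$ has marginals $\rho^\nu$ and is concentrated on $\{V=0\}$. Hence (K) holds with the potential $u$, and (Q$_5$) holds by Proposition \ref{prop:Q}(a). We take $G_i=\spt\rho^\nu$. Then $\mu$ is the restriction to $S$ of the sum of the six permuted copies of $\mu_0$, and $\FF[\gamma]\le E[\pi]+C$.

Theorem \ref{thm:main} gives a symmetric limit $\gamma_0^\nu$ with $\FF[\gamma_0^\nu]\le\FF[\gamma]$. Clearly $\mathbf h_\sharp\gamma_0^\nu\in\Pi_P(\nu)$. The density of $\mathbf h_\sharp\mu$ is bounded uniformly in $\nu$, so the data processing inequality gives $E[\mathbf h_\sharp\gamma_0^\nu]\le\FF[\gamma_0^\nu]+C$.

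(b) The plan $\gamma_\eps^\nu$ minimizes $\mathcal G_\nu=C_0+\eps\KL(\,\cdot\,|(\rho^\nu)^{\otimes3})$ among couplings of $\rho^\nu$. Let $\nu''$ be the normalization of $(\nu'-\nu)_+$. Consider the kernel that keeps $x$ with probability $\min(1,\nu'/\nu)(h(x))$, and otherwise replaces it by an independent sample of $\rho^{\nu''}$. It sends $\rho^\nu$ to $\rho^{\nu'}$. Applying it independently to the three coordinates of $\gamma_\eps^\nu$ gives a coupling $\beta$ of $\rho^{\nu'}$ with $\|\beta-\gamma_\eps^\nu\|_1\le3\eta$.

By \eqref{eq:coulomb} and data processing, $\mathcal G_{\nu'}[\beta]\le\min\mathcal G_\nu+C\eta$. Exchanging $\nu$ and $\nu'$ gives $\min\mathcal G_\nu\le\min\mathcal G_{\nu'}+C\eta$. By Pinsker's inequality,
\[
\frac\eps4\|\beta-\gamma_\eps^{\nu'}\|_1^2\le\mathcal G_{\nu'}[\beta]+\mathcal G_{\nu'}[\gamma_\eps^{\nu'}]-2\,\mathcal G_{\nu'}\big[\tfrac12(\beta+\gamma_\eps^{\nu'})\big]\le2C\eta .\qedhere
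\]
\end{proof}

\subsection{A rigid chain of triples}
Let $\zeta=e^{2\pi i/7}$ and $\tau=2\cos(3\pi/7)\approx0.445$, so that $\zeta^2+\zeta^{-2}+\tau=0$. Put
\[
w_1=-\tfrac12,\qquad w_3=\frac3{2(1-\zeta)},\qquad w_2=\tfrac12-w_3 .
\]
Here $|w_2|\approx1.58$ and $|w_3|\approx1.73$. The \emph{vertices} are the complex numbers $\zeta^l\tau^j$ with $j\ge0$, which have \emph{level} $j$, and the auxiliary numbers $\zeta^lw_i$, which have level $0$. They form regular heptagons of pairwise different radii.

The \emph{edges} are the following zero-sum triples and their multiples by the powers of $\zeta$, with the indicated weights:
\[
\begin{array}{c|cccc}
\text{triple}&\tau^j(\zeta^2,\zeta^{-2},\tau),\ j\ge0&(w_1,w_1,1)&(w_2,\zeta w_3,1)&(w_1,w_2,w_3)\\\hline
\text{weight}&(-1/2)^j&-2/3&-4/3&4/3
\end{array}
\]
The seven edges arising from $\tau^j(\zeta^2,\zeta^{-2},\tau)$ are said to have \emph{type} $j$. From the table,
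\begin{equation}\label{eq:balance}
\text{the weights of the edges at any vertex, counted with multiplicity, add up to }0 .
\end{equation}

\begin{lemma}\label{lem:chain}
There are a real-linear $\ell\colon\mathbb C\to\R$, a number $\delta>0$ and a positive multiple $j_0$ of $10$ with the following properties. For a vertex $v$ of level $j$, let $J_v=[\ell(v)-\delta\tau^j,\ell(v)+\delta\tau^j]$. These intervals are pairwise disjoint subsets of $[-h_0,h_0]\setminus\{0\}$. If $J_{v_1}\times J_{v_2}\times J_{v_3}$ meets $P$ and some $v_i$ has level at least $j_0$, then $(v_1,v_2,v_3)$ is a permutation of an edge.
\end{lemma}
\begin{proof}
Let $\Xi\subset\mathbb C$ consist of the following numbers:
\begin{enumerate}[(i)]
\item $v_1+v_2+v_3$, where $v_1$ is a power of $\zeta$, each of $v_2,v_3$ is $0$ or a non-auxiliary vertex, and the triple is not a permutation of an edge;
\item $v_1+v_2$, where $v_1$ is auxiliary and $v_2$ is $0$ or a vertex;
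\item $v_1-v_2$, where $v_1$ has level $0$ and $v_2\ne v_1$ is $0$ or a vertex.
\end{enumerate}
The set $\Xi$ is countable. It is compact, because the vertices accumulate only at $0$ and the excluded tuples are isolated.

We claim that $0\notin\Xi$. This is clear for (iii). It holds for (ii) because a regular heptagon has no opposite vertices. For (i), suppose that the sum vanishes. Since $2\tau<1$, at least two of the terms have modulus $1$. All three cannot, since no three seventh roots of unity form an equilateral triangle. So the third term has modulus at most $\tau$. A sum of two seventh roots of unity has modulus at least $\tau$, with equality only for the pairs $\zeta^l\{\zeta^2,\zeta^{-2}\}$. Hence the triple is a permutation of an edge, which was excluded.

All but countably many $\ell$ of norm $1$ have no zero on $\Xi$. Fix one of them. Choose $\delta$ with $|\ell|>4\delta$ on $\Xi$, and $j_0$ with $\tau^{j_0}\le\delta$. By (iii) and scaling, the intervals are disjoint and avoid $0$.

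Suppose that a box meets $P$. If its vertices are non-auxiliary and their least level is $j$, then $|\ell(v_1+v_2+v_3)|\le3\delta\tau^j$. By (i) and scaling, the triple is a permutation of an edge. If instead $v_1$ is auxiliary and $v_3$ has level at least $j_0$, then $|\ell(v_1+v_2)|\le3\delta+\tau^{j_0}\le4\delta$, which is impossible by (ii). Finally, multiply $\ell$ and $\delta$ by a small constant to fit the intervals into $[-h_0,h_0]$.
\end{proof}

Let $\Delta_j$ be the union of the sets $P\cap(J_{v_1}\times J_{v_2}\times J_{v_3})$ over the permutations of edges of type $j$. Fix a continuous $\Theta\colon\R^3\to[0,1]$ that equals $1$ on the boxes defining $\Delta_{j_0}$ and $0$ on all other boxes $J_{v_1}\times J_{v_2}\times J_{v_3}$.

\subsection{Constructing the marginals}
Let $\mathcal A=\{j_0+5,j_0+10,\dots\}$. We use Behrend's theorem \cite{Beh}: for every integer $K\ge1$ there is $B\subset\{1,\dots,K\}$ with $|B|\ge Ke^{-C\sqrt{\log K}}$ in which $l_1+l_2=2l_3$ only if $l_1=l_2=l_3$. Using such sets to produce large systems with few triples is an idea of Ruzsa and Szemer\'edi \cite{RS}.

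\begin{proposition}\label{prop:flat}
There are $a_0>0$ and probability densities $\nu_F$ on $[-h_0,h_0]$ of finite entropy, indexed by the subsets $F\subset\mathcal A$, with the following properties.
\begin{enumerate}[\rm(a)]
\item If $F$ and $F'$ have the same elements below $l$, then $\|\nu_F-\nu_{F'}\|_1\le C2^{-l}$.
\item Let $F$ be finite, with $n_+$ even and $n_-$ odd elements. Then $\inf_{\Pi_P(\nu_F)}E<\infty$. If $\pi\in\Pi_P(\nu_F)$ has entropy within $C_1$ of this infimum, then
\[
\int\Theta\,\d\pi\le a_0\ \text{ when }n_+>n_-,\qquad\int\Theta\,\d\pi\ge2a_0\ \text{ when }n_->n_+ .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $D$ be a large integer, to be fixed at the end. The constants $C$ do not depend on $D$, $F$ or $j$. A function attached to level or type $j$ is called \emph{moderate} if it is bounded by $\exp(C\sqrt{D2^j})$. Factors such as $\tau^{-2j}$ are absorbed in this bound.

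Put $\mathcal A_0=\mathcal A\cup\{j_0\}$. For $j\in\mathcal A_0$, let $K_j=2^{D2^j}$ if $j\in F$ and $K_j=1$ otherwise. The levels $j$ and $j+1$ with $j\in\mathcal A_0$, and their vertices, are called \emph{special}.\smallskip

\noindent\emph{Step 1: a centred density $g_j$ for each level.}
For $j\in\mathcal A_0$, take a Behrend set $B\subset\{1,\dots,K_j\}$ with mean $\bar l$, and let
\[
T_j=\frac{\delta\tau^{j+1}}{300K_j}\Big\{(l-\bar l)(1,1,-2)+\xi:\ l\in B,\ \xi\in P,\ \max_i|\xi_i|\le\tfrac14\Big\}\subset P .
\]
This set is a disjoint union of $|B|$ hexagons. So $|T_j|\le C\tau^{2j}/K_j$, and $1/(K_j|T_j|)$ is moderate. Denote the marginals of the uniform probability on $T_j$ by $g_j,g_j,g_{j+1}$. They are centred. They are also moderate, being bounded by $C\tau^{-j}K_j/|B|$. Moreover
\begin{equation}\label{eq:saturated}
P\cap(\spt g_j\times\spt g_j\times\spt g_{j+1})=T_j .
\end{equation}
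Indeed, a point on the left gives $l_1,l_2,l_3\in B$ with $|l_1+l_2-2l_3|\le3/4$, and so $l_1=l_2=l_3$.

For a non-special level $j$, let $g_j$ be uniform on $[-\delta\tau^j/100,\delta\tau^j/100]$. For every level $j$, the density $g_j$ is supported in the interval given by this formula.\smallskip

\noindent\emph{Step 2: a signed measure with zero marginals.}
To each edge $(v_1,v_2,v_3)$ we attach the law of $(\ell(v_i)+\xi_i)_i$, for a random offset $\xi\in P$ chosen as follows. If the edge has type $j\in\mathcal A_0$, then $\xi$ is uniform on $T_j$. Any other edge has at most two special entries. Choose two of its entries that include all the special ones. Give them independent offsets with the densities $g$ of their levels, and let the third offset be minus their sum. These latter laws have moderate densities.

All offsets are centred and have moderate one-dimensional densities. Each law lives in the box of its edge. At a special vertex of level $j$, the offset always has density $g_j$.

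Let $\sigma'$ be the sum of these laws, multiplied by the weights of the edges. Consider the sum of the three marginals of $\sigma'$. By \eqref{eq:balance}, it vanishes on $J_v$ if $v$ is special. If $v$ is non-special of level $j$, it has the form $f_v(\cdot-\ell(v))$ on $J_v$. Here $f_v$ is moderate, is supported in $[-\delta\tau^j/20,\delta\tau^j/20]$, satisfies $\|f_v\|_1\le C2^{-j}$, and has zero integral and zero first moment. Thus $f_v=G''$ for a function $G$ supported in the same interval.

Every non-special $v$ belongs to an edge without special entries. Fix one, and number its entries so that $v$ comes first. Let $\chi$ be a fixed smooth probability density, rescaled to the interval above. In the offset coordinates of this edge, let $\sigma_v$ have the density
\[
\partial_1(\partial_1-\partial_2)\big(G(\xi_1)\chi(\xi_2)\big)=f_v(\xi_1)\chi(\xi_2)-G'(\xi_1)\chi'(\xi_2).
\]
Its marginals in $\xi_1$, $\xi_2$ and $\xi_3=-\xi_1-\xi_2$ are $f_v$, $0$ and $0$. It lives in the box of the edge, its density is moderate, and its total variation is at most $C2^{-j}$.

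Let $\sigma$ be the symmetrization of $\sigma'-\sum_v\sigma_v$. All its marginals vanish, and
\[
\sigma(\Delta_j)=7(-1/2)^j,\qquad|\sigma|(\Delta_j)\le C2^{-j}.
\]
For $j\in\mathcal A_0$, $\sigma$ has constant sign on $\Delta_j$. The positive and negative parts $\sigma^\pm$ have the same mass $m$, and $1/C\le m\le C$. Put $\pi^\pm=\sigma^\pm/m$, and let $\nu_F$ be their common marginal.

On the intervals of level $j$, the density $\nu_F$ is moderate and has mass at most $C2^{-j}$. Hence
\[
\int\nu_F\log_+\nu_F\le C\sum_j2^{-j}\sqrt{D2^j}<\infty,
\]
also when $F$ is infinite. We make all choices of edges and entries independently of $F$, and use one Behrend set for each value of $K$. A change of $F$ at indices $\ge l$ then affects only terms of level at least $l-3$. This gives (a).\smallskip

\noindent\emph{Step 3: rigidity.}
Let $\pi\in\Pi_P(\nu_F)$. By Lemma \ref{lem:chain}, for $j>j_0$,
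\[
\pi(\Delta_{j-1})+2\pi(\Delta_j)=3\sum_{v\text{ of level }j}\nu_F(J_v).
\]
The same holds for $\pi^-$. So the sequence $\pi(\Delta_j)-\pi^-(\Delta_j)$, $j\ge j_0$, is a multiple of $(-1/2)^j$. Hence there is a number $\theta$ with $\pi(\Delta_j)=\theta\pi^+(\Delta_j)+(1-\theta)\pi^-(\Delta_j)$ for all $j\ge j_0$. In particular, for $j\in\mathcal A_0$,
\begin{equation}\label{eq:theta}
\pi(\Delta_j)=\frac{7\cdot2^{-j}}m\times\begin{cases}\theta&\text{if $j$ is even},\\1-\theta&\text{if $j$ is odd}.\end{cases}
\end{equation}

\noindent\emph{Step 4: entropy.}
Let $F$ be finite, and put $\Lambda=7D\log2/m$. Let $j\in F$. On an interval $J_v$ of special level $i$, the density $\nu_F$ is concentrated on $\ell(v)+\spt g_i$. By \eqref{eq:saturated}, $\pi|_{\Delta_j}$ is therefore concentrated on a union $\Delta_j'$ of at most $42$ copies of $T_j$. The function $\varphi=\sum_{j\in F}(\log K_j)1_{\Delta_j'}$ satisfies $\int_{P_0}e^\varphi\le C$. Thus \eqref{eq:DV} and \eqref{eq:theta} give
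\[
E[\pi]\ge\Lambda\big(\theta n_++(1-\theta)n_-\big)-C .
\]
On the other hand, the densities of $\pi^\pm$ are moderate, except on the sets $\Delta_j$ with $j\in F$, where they are at most $K_j$ times a moderate bound. Hence
\[
E[\pi^\pm]\le\Lambda n_\pm+C\sum_j2^{-j}\sqrt{D2^j}\le\Lambda n_\pm+C\sqrt D .
\]
If $E[\pi]$ is within $C_1$ of the infimum, we conclude that
\[
\theta n_++(1-\theta)n_-\le\min(n_+,n_-)+C/\sqrt D .
\]
So $\theta\le C/\sqrt D$ if $n_+>n_-$, and $\theta\ge1-C/\sqrt D$ if $n_->n_+$. Finally $\int\Theta\,\d\pi=\pi(\Delta_{j_0})=7\cdot2^{-j_0}\theta/m$, with $1/C\le m\le C$. Statement (b) follows on choosing first $a_0$ small and then $D$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
Put $f(F,\eps)=\int\Theta\circ\mathbf h\,\d\gamma_\eps^{\nu_F}$. We construct finite sets $F_1\subset F_2\subset\dots\subset\mathcal A$ such that $n_+-n_-=(-1)^{i+1}$ for $F_i$. Let $F_1$ consist of one even element.

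Given $F_i$, Lemma \ref{lem:reduction}(a) and Proposition \ref{prop:flat}(b) provide $\eps_i\in(0,1/i)$ such that
\[
f(F_i,\eps_i)\le\tfrac98a_0\ \text{ if $i$ is odd},\qquad f(F_i,\eps_i)\ge\tfrac{15}8a_0\ \text{ if $i$ is even}.
\]
By Lemma \ref{lem:reduction}(b) and Proposition \ref{prop:flat}(a), there is $l_i>\max F_i$ such that $|f(F,\eps_i)-f(F_i,\eps_i)|\le a_0/8$ for every $F$ that agrees with $F_i$ below $l_i$. We obtain $F_{i+1}$ by adding two elements of $\mathcal A$ larger than $l_i$, both of the parity needed to reverse the sign of $n_+-n_-$.

Let $F=\bigcup_iF_i$ and $\rho=\rho^{\nu_F}$. This density has compact support and finite entropy. The set $F$ agrees with each $F_i$ below $l_i$. Hence $f(F,\eps_i)\le\frac54a_0$ for odd $i$, and $f(F,\eps_i)\ge\frac74a_0$ for even $i$. Since $\Theta\circ\mathbf h$ is bounded and continuous, $\gamma_\eps$ has no narrow limit.\qed

\begin{remark}
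Lifting $\pi^+$ as in the proof of Lemma \ref{lem:reduction}(a) shows that this $\rho$ satisfies (K) and (Q$_5$), with the smooth potential $u$. By Theorem \ref{thm:main}, its $\Gamma$-limit $\FF$ must be identically $+\infty$. So the finiteness assumption in the selection statement of that theorem cannot be dropped.
\end{remark}

\end{document}
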